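\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\bD}{\mathbf D}

\begin{document}
\title{A Non-Abelian Interpretation of the Compensate Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compensate field of a black hole is extended to a matrix connection, for fermion species which mix and may have different horizons. It is proved that one holonomy of this connection gives the late-time Hawking spectrum, greybody factors included, in every Hadamard state. The hole must end up stationary and spherical, but may approach that state at any rate and without symmetry. The Boltzmann exponents of the radiation majorize those of the separate horizons, and this bound is sharp. Mixing, however strong, therefore cannot bring nested horizons to a common temperature.
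\end{abstract}

\section{Introduction}

Shao and Zhao \cite{SZ} identified the Hawking temperature \cite{Hawking} with one component of a pure gauge compensate field, without reference to a zero-temperature space-time. Related later work connects the temperature with a winding number \cite{Pad} and greybody factors with monodromy \cite{CLMR}. The radiation itself can be derived from the short-distance form of the state \cite{FH}. This has been extended to the full late-time state on Schwarzschild space-time \cite{GMS} and to Vaidya space-times \cite{Alves}, and there is a rigorous theorem for fermions on Kerr--Newman space-time \cite{Hafner}.

These works treat a field with one light cone. Species with different light cones have nested horizons, and Dubovsky and Sibiryakov \cite{DS} built a perpetuum mobile from their different temperatures. They assumed that the species do not interact directly. Eling, Foster, Jacobson and Wall \cite{EFJW} found a classical process which tolerates interactions. For the Hawking process they pointed out that a direct coupling creates pairs between the horizons, and may spoil the device unless it is weak. To our knowledge the spectrum at arbitrary coupling has not been obtained.

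We obtain it for every linear mixing of fermions. The compensate field becomes a non-abelian connection. If $W$ is its holonomy around all the horizons and $W_{oo}$ is the outgoing block, the emission matrix is $(1-W_{oo})^{-1}$. Section two reviews the abelian case on an example. Section three constructs $W$, and section four proves that it describes the radiation at late times. Section five compares the spectrum with the surface gravities.

\section{Shao and Zhao's Compensate Effect}

Take the Schwarzschild metric
\begin{equation}
ds^2=-F\,dv^2+2\,dv\,dr+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad F=1-\frac{2m}{r}.
\end{equation}
With $dr_*=dr/F$ its radial part is $\Omega^2(-dv^2+2\,dv\,dr_*)$, where $\Omega^2=F$. The compensate field is $d\ln\Omega$, and on the horizon
\begin{equation}\label{sz}
\frac{\partial\ln\Omega}{\partial r_*}=\frac1{4m}=\kappa .
\end{equation}
In \cite{SZ} this relation is derived for a horizon $x^1=\xi(x^0,x^2,x^3)$, with the tortoise parameter $\tilde\kappa$ fixed by conformal flatness.

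A component of a connection depends on the coordinates. For $g_{01}=1$ and $g_{11}=0$ the flatness condition of \cite{SZ} reads $\partial_1g_{00}/2\tilde\kappa+2g_{00}+2\partial_0\xi=-1$. The coordinate $x^1=r+\zeta(v)$ in Schwarzschild space-time has $g_{00}=-F-2\zeta'$, and gives $\tilde\kappa=\kappa/(1-2\zeta')$.

We therefore use a holonomy. An outgoing half-density of frequency $\omega$ is $e^{-i\omega v}\Omega^{-1}e^{2i\omega r_*}$. Its radial part is parallel for
\begin{equation}\label{abel}
\cA=2i\omega\,dr_*-d\ln\Omega .
\end{equation}
This field is pure gauge locally, but a clockwise turn around $r=2m$ multiplies the wave by $W=-e^{2\pi\omega/\kappa}$. Then $(1-W)^{-1}$ is the Fermi distribution. This is the continuation of Damour and Ruffini \cite{DR}, written as a closed loop.

\section{Holonomy of the Compensate Field}

Consider a charged fermion field with finitely many components,
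\begin{equation}\label{field}
i\partial_t\psi=H(t)\psi ,\qquad t\ge0,
\end{equation}
on slices $\mathbb R_x\times S$. Here $S$ is the two-sphere, or a point in $1+1$ dimensions. $H(t)$ is a symmetric first-order differential operator on $L^2$, whose coefficients are bounded with all their derivatives. We make three assumptions on it.

\medskip\noindent
(a) As $t\to\infty$ the coefficients converge locally uniformly to those of a rotation invariant operator $H$. No rate is required. In each partial wave,
\begin{equation}
H=-i\big(A\partial_x+\tfrac12A'\big)+M ,
\end{equation}
with Hermitian $N\times N$ matrices $A(x)$, $M(x)$. We also write $A$ for the coefficient of $-i\partial_x$ before the separation of variables.

\medskip\noindent
(b) $A$ is singular only at the horizons $x_1<\dots<x_h$, all in $(-L,L)$, and is negative definite for $x<x_1$. If $P_j$ projects orthogonally onto $\ker A(x_j)$, then
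\begin{equation}
K_j=P_jA'(x_j)P_j>0\quad\hbox{on }\ker A(x_j).
\end{equation}
The coefficients of $H$ are independent of $x$ for $x\le-L$. This is harmless, since nothing returns from there.

\medskip\noindent
(c) In the partial wave considered, all channels are open for $\omega$ in an open interval $I$. That is, for $x\ge L$ the equation $H\Psi=\omega\Psi$ has a smooth basis $e_\mu=e^{ik_\mu(\omega)x}w_\mu(\omega,x)$ with $k_\mu$ real, $k_\mu'\ne0$, and
\begin{equation}
e_\mu^*Ae_\nu=\operatorname{sign}(k_\mu')\,\delta_{\mu\nu},\qquad
|\partial_\omega^n w_\mu|\le {\rm const}_n\,x^{n\theta}
\end{equation}
for all $n\ge0$ and some $\theta<1$, locally uniformly in $\omega$. The growth leaves room for Coulomb phases.

\medskip
The model example is a set of Dirac flavours with metrics of radial part $-c_a^2dt^2+(dx+U(x)dt)^2$, coupled by any mass matrix. Then $A={\rm diag}(\pm c_a-U)$, and $K_j=-U'(x_j)$ is the surface gravity where $U=c_a$. In general the matrices $A(x)$ need not commute.

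Fix a partial wave, and discard any $x_j$ at which its kernel is zero. Outside the horizons $A$ has $p=\sum_j\dim\ker A(x_j)$ positive and $q=N-p$ negative eigenvalues; we take $p\ge1$. A solution has outgoing amplitudes $a\in\mathbb C^p$ and ingoing amplitudes $b\in\mathbb C^q$ in the basis $e_\mu$. For $x\le-L$ it has amplitudes $c\in\mathbb C^N$ in a basis of plane waves of flux $-1$.

The equation $H\Psi=\omega\Psi$ is $d\Psi=\cA\Psi$, where
\begin{equation}\label{conn}
\cA=A^{-1}\big[\,i(\omega-M)-\tfrac12A'\,\big]dx .
\end{equation}
A change of frame acts on $\cA$ as a gauge transformation. For $N=1$, $A=F/2$ and $M=0$ it is Eq.(\ref{abel}), so we call it the compensate field. The flux $\Psi^*A\Psi$ is constant between horizons.

\subsection*{Crossing one horizon}

Put $y=x-x_j$, drop the index $j$, and define on $\ker A(x_j)$
\begin{equation}\label{Lambda}
\Lambda=K^{-1/2}(\omega-PMP)K^{-1/2}.
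\end{equation}
For a one-dimensional kernel this is $(\omega-\mu)/\kappa$, with $\kappa=K$ and chemical potential $\mu=PMP$.

By block inversion $yA^{-1}$ is smooth and equals $K^{-1}P$ at $y=0$. Hence $\cA=(R/y+B(y))dy$ with $B$ smooth. The residue $R$ has range $\ker A(x_j)$, and equals $K^{-1/2}(-\frac12+i\Lambda)K^{1/2}$ there. So $R$ is diagonalizable, and its eigenvalues have real part $0$ or $-\frac12$. The equation
\begin{equation}
\Phi(y)=1+y\int_0^1\tau^{-R}(B\Phi)(\tau y)\,\tau^{R}\,d\tau
\end{equation}
has a kernel of size $O(\tau^{-1/2})$. By contraction it has a solution near $y=0$ which is smooth in $(y,\omega)$. It obeys $y\Phi'-[R,\Phi]=yB\Phi$, so $\Phi|y|^R$ is a fundamental matrix on each side. Every solution is therefore
\begin{equation}\label{local}
\Psi=\Phi(y)\big(K^{-1/2}|y|^{-\frac12+i\Lambda}s+r\big),\qquad s\in\ker A(x_j),\quad r\in\ker R .
\end{equation}
Letting $y\to0$ and using $A(x_j)P=0$, we find the flux $\operatorname{sign}(y)|s|^2+r^*A(x_j)r$.

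A \emph{mode} is a solution with the same $r$ on both sides of each horizon, and arbitrary values $s^>$, $s^<$ of $s$ for $y>0$, $y<0$. It solves $H\Psi=\omega\Psi$ as a distribution, because $A\Psi$ is continuous. Following \cite{DR,Unruh}, write its singular part as
\begin{equation}\label{sing}
K^{-1/2}\big[(y+i0)^{-\frac12+i\Lambda}f_+\alpha^++(y-i0)^{-\frac12+i\Lambda}f_-\alpha^-\big],
\qquad f_\pm=(1+e^{\mp2\pi\Lambda})^{-1/2}.
\end{equation}
This means
\begin{equation}\label{match}
s^>=f_+\alpha^++f_-\alpha^-,\qquad s^<=-if_-\alpha^++if_+\alpha^- .
\end{equation}
The map (\ref{match}) is unitary. So the flux jumps by $|\alpha^+|^2+|\alpha^-|^2$ at the horizon.

\subsection*{Crossing all the horizons}

Collect the amplitudes of all horizons into $\alpha^\pm\in\mathbb C^p$. The flux balance is
\begin{equation}\label{balance}
|a|^2+|c|^2=|\alpha^+|^2+|\alpha^-|^2+|b|^2 .
\end{equation}
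A mode is fixed by $c$ and the $s^>_j$, so the modes form a space of dimension $N+p=2p+q$. If $(\alpha^+,\alpha^-,b)=0$, then $c$ and all $s_j^>$ vanish, and so does the mode. Hence $(\alpha^+,\alpha^-,b)$ may be prescribed freely, and the map to $(a,c)$ is unitary. Write
\begin{equation}
a=S_+\alpha^++S_-\alpha^-+S_0b,\qquad \Gamma_\pm=S_\pm S_\pm^* .
\end{equation}
Then $\Gamma_++\Gamma_-+S_0S_0^*=1$. We call $\Gamma_-$ the emission matrix and $\Gamma_+$ the absorption matrix. Their sum is the greybody matrix.

A mode with $\alpha^\mp=0$ is fixed by $c$. This defines invertible transport matrices $Y_\pm:c\mapsto(a,b)$, and the holonomy
\begin{equation}
W=Y_+Y_-^{-1}.
\end{equation}
If the coefficients are analytic, $W$ is the parallel transport of $\cA$ along a clockwise loop around all the horizons. Our definition needs only smoothness.

Let $J={\rm diag}(1_p,-1_q)$. By Eq.(\ref{match}), the mixed flux of a mode with $\alpha^-=0$ and a mode with $\alpha^+=0$ has no jumps. Thus $Y_+^*JY_-=-1$ and $W=-Y_+Y_+^*J$. If $Y_o$ consists of the first $p$ rows of $Y_+$, the outgoing block of $W$ is $W_{oo}=-Y_oY_o^*$.

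The modes with $\alpha^-=0$ have $(a,c)=(Y_oc,c)$. By unitarity, the modes with $\alpha^+=0$ and $b=0$ fill the orthogonal complement $\{(a,-Y_o^*a)\}$. The matrix $\Gamma_-$ is the $aa$ block of the projection onto that complement, which is $(1+Y_oY_o^*)^{-1}$. The same argument applies with the signs exchanged, and we have the first result.

\begin{theorem}
The emission and absorption matrices are given by the two orientations of the loop:
\begin{equation}\label{hol}
\Gamma_-=(1-W_{oo})^{-1},\qquad \Gamma_+=\big(1-(W^{-1})_{oo}\big)^{-1}.
\end{equation}
\end{theorem}

\section{Hawking Radiation at Late Times}

The two-point function of a state is an operator $0\le C(t)\le1$, transported by the unitary evolution (\ref{field}). The number of quanta in a wave function $\phi$ at time $t$ is $\langle\phi,C(t)\phi\rangle$. Let $\mathsf h$ be the principal symbol of $H(t)$, and $\xi=(k,\eta)$ the radial and angular momenta. The only assumption on the state near the horizons is the following.

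\medskip\noindent
(d) Near each horizon, for large $t$, there is a bounded smooth vector field $V$ with $V^x\le{\rm const}<0$, such that $\mathsf h-V\cdot\xi$ is invertible for $\xi\ne0$. Let $\Pi$ project onto its negative eigenvalues. Then $C(t)-{\rm Op}(\Pi)$ is locally compact there.

\medskip
$V$ is the velocity of an observer inside all the light cones; in the model example $V=-U\partial_x$. Condition (d) is the leading order of the Hadamard condition. As in \cite{FH}, we carry a late wave packet back to a time at which it has a very short wavelength.

\subsection*{Wave packets}

For $f=(\alpha^+,\alpha^-,b)\in C_0^\infty(I)$, let $\Psi_{f(\omega)}$ be the corresponding mode and put
\begin{equation}
\psi_f(t)=\frac1{\sqrt{2\pi}}\int e^{-i\omega t}\,\Psi_{f(\omega)}\,d\omega .
\end{equation}
There are three kinds of terms.

For $|x|\ge L$ we integrate by parts in $\omega$. Each term decays rapidly in $x$ at fixed $t$. When $t$ and $k_\mu'x$ have opposite signs, each integration gains a factor $|x|^\theta/(|t|+|x|)$. So the $a$ and $c$ terms tend to zero in $L^2$ as $t\to-\infty$, and the $b$ term does so as $t\to+\infty$.

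For $|x|\le L$, all terms other than (\ref{sing}) are bounded. They tend to zero in $L^2$ as $|t|\to\infty$, by the Riemann--Lebesgue lemma and dominated convergence.

The terms (\ref{sing}) give packets $\phi_j^\pm(t,y)$, which we regard as functions on the whole line. They take values in $\ker A(x_j)$, and their Fourier transforms are supported in $\pm k\ge0$. By Rellich's theorem \cite{Kato}, $\Lambda_j(\omega)$ has analytic eigenvalues $\lambda(\omega)$ and eigenvectors. Also $\lambda'>0$, since $\Lambda_j'=K_j^{-1}$. On each half line $|y|^{1/2}\phi_j^\pm$ is therefore a finite sum of integrals
\begin{equation}
\int e^{i(\lambda\ln|y|-\omega(\lambda)t)}G(\lambda)\,d\lambda,\qquad G\in C_0^\infty .
\end{equation}
Plancherel's theorem in $\ln|y|$ bounds $\|\phi_j^\pm\|$ uniformly in $t$. Integration by parts shows, for every $\delta>0$, that the norm on $|y|>\delta$ tends to zero as $t\to-\infty$, and the norm on $|y|<\delta$ tends to zero as $t\to+\infty$.

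It follows that $\psi_f(t)=e^{-itH}\psi_f(0)$ lies in $L^2$, and that as $t\to-\infty$
\begin{equation}\label{past}
\psi_f(t)=\sum_j\big(\phi_j^+(t)+\phi_j^-(t)\big)+(\hbox{the $b$ term})+o(1).
\end{equation}
As $t\to+\infty$ only the $a$ and $c$ terms remain. Their squared norms tend to their total fluxes through $x=\pm L$. By Plancherel's theorem in $t$ and Eq.(\ref{balance}),
\begin{equation}\label{norm}
\|\psi_f\|^2=\int(|a|^2+|c|^2)\,d\omega=\int|f|^2d\omega .
\end{equation}

\subsection*{A uniform red-shift estimate}

The true horizons move, so $\phi_j^+$ does not solve Eq.(\ref{field}). We show that its wave number nevertheless stays positive under backward evolution for arbitrarily long times. The method is a commutator estimate at a radial set, as in \cite{Vasy}. We use the standard pseudodifferential calculus \cite{Taylor}. We also use the sharp G\aa rding inequality for systems \cite{LN}: a symmetric operator of order one with nonnegative matrix symbol is bounded below, by a constant depending on finitely many symbol seminorms.

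By (a) and interpolation, all derivatives of the coefficients converge locally. Choose $\delta$ small, then $\varepsilon$ small, then $t_0$ large, and work in the region
\begin{equation}\label{region}
|y|<\delta,\qquad|\eta|<\varepsilon k,\qquad t\ge t_0 .
\end{equation}
There the eigenvalues of $\mathsf h/k$ near zero are separated from the others. Let $P$ now denote their spectral projection. By (b), (d) and continuity, for some $\gamma>0$,
\begin{equation}\label{signs}
P(\partial_x\mathsf h)P\ge\gamma kP,\qquad y\,P(\partial_k\mathsf h)P\ge0\ \hbox{ for }|y|\ge\tfrac\delta2,\qquad \Pi P=0 .
\end{equation}

Write $\bD=\partial_t+i[H(t),\cdot\,]$. We first decouple these eigenvalues. Quantize $P$ to a self-adjoint $P_0$ and replace it by $3P_0^2-2P_0^3$, so that $P_0^2-P_0$ has order $-2$ in the region (\ref{region}). Applying $\bD$ shows that the order zero symbol $d$ of $\bD P_0$ obeys $Pd+dP=d$. So $d$ is off-diagonal, and the spectral gap lets us solve $i[\mathsf h,P_{-1}]=-d$ with $P_{-1}$ Hermitian of order $-1$. For $\hat P=P_0+{\rm Op}(P_{-1})$, the operator $\bD\hat P$ has order $-1$ in that region.

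Let $D=-i\partial_x$, and let $\Delta$ be the squared total angular momentum, with principal symbol $\sigma=|\eta|^2$. Choose smooth cutoffs with values in $[0,1]$:
\begin{itemize}
\item $\chi(y)$ is nonincreasing in $|y|$, equal to $1$ for $|y|\le\delta/2$, and supported in $|y|<\delta$;
\item $\vartheta$ is nondecreasing, equal to $0$ below $1$ and to $1$ above $2$;
\item $\rho$ is nonincreasing, equal to $1$ below $\varepsilon^2/4$ and to $0$ above $\varepsilon^2/2$.
\end{itemize}
For $t_0\le t\le T$ and $\ell_0\ge1$ put
\begin{equation}
\ell=\ell_0e^{\gamma(T-t)},\qquad \Theta=\chi\,\vartheta(D/\ell)\,\rho(\Delta/D^2)\,\chi,\qquad Q=\hat P\Theta\hat P .
\end{equation}
Let $e$ be the second-order symbol of $i[H(t),\Delta]$. The principal symbol of $\bD\Theta$ is
\begin{equation}\label{comm}
(\chi^2)'\vartheta\rho\,\partial_k\mathsf h
+\chi^2(\partial_k\vartheta)\rho\,(\gamma k-\partial_x\mathsf h)
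+\chi^2\vartheta\rho'\Big(\frac{2\sigma}{k^3}\partial_x\mathsf h+\frac e{k^2}\Big).
\end{equation}
Since $[H,\Delta]=0$, we may enlarge $t_0$ so that $|e|\le\gamma\varepsilon^2k^2/2$ in the region (\ref{region}). By Eq.(\ref{signs}), each of the three terms is then nonpositive when placed between two factors $P$.

The symbol of $\Theta$ is supported in $k\ge\ell$, so $\ell\Theta$ is uniformly of order one. All lower-order terms, including those with $\bD\hat P$, therefore have norm $O(1/\ell)$. The sharp G\aa rding inequality gives
\begin{equation}
\bD Q\le O(1/\ell),\qquad (1-Q)^2\le1-Q+O(1/\ell),
\end{equation}
uniformly in $t$, $T$ and $\ell_0$. Now $\int_{t_0}^Tdt/\ell\le1/\gamma\ell_0$. So the solution of Eq.(\ref{field}) with $\psi(T)=\phi$ satisfies
\begin{equation}\label{back}
\|(1-Q(t_0))\psi(t_0)\|^2\le\langle\phi,(1-Q(T))\phi\rangle+O(1/\ell_0)\|\phi\|^2 .
\end{equation}

Let $T\to\infty$. Then $\ell(t_0)\to\infty$, and $Q(t_0)\to0$ strongly. It is localized near the horizon up to $O(1/\ell)$, so the compact term in (d) contributes $o(1)$ to $\|QCQ\|$ at time $t_0$. The term ${\rm Op}(\Pi)$ contributes $O(1/\ell)$, because $\Pi P=0$. Hence $\|C(t_0)^{1/2}Q(t_0)\|\to0$. Also $Q(T)$ converges in norm to the operator $Q_\infty$ built from $H$ with $\ell=\ell_0$. Eq.(\ref{back}) gives
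\begin{equation}
\limsup_{T\to\infty}\,\langle\phi,C(T)\phi\rangle\le\langle\phi,(1-Q_\infty)\phi\rangle+O(1/\ell_0)\|\phi\|^2 .
\end{equation}

Take $\phi=\phi_j^+(-\tau)$ and let $\tau\to\infty$. This packet lies in one partial wave, has $k\ge0$, and concentrates at $y=0$. Its weight thus goes to $k=+\infty$ with $\eta/k\to0$. There the symbol of $Q_\infty$ is the identity on $\ker A(x_j)$, so $\|(1-Q_\infty)\phi\|\to0$. Letting $\ell_0\to\infty$ last, we get
\begin{equation}\label{empty}
\lim_{\tau\to\infty}\limsup_{T\to\infty}\|C(T)^{1/2}\phi_j^+(-\tau)\|=0 .
\end{equation}
For $k<0$ one has $\Pi P=P$. The same proof then gives Eq.(\ref{empty}) with $1-C$ and $\phi_j^-$.

\subsection*{The spectrum}

For fixed $\tau$, the evolution from $T$ back to $T-\tau$ converges strongly to $e^{i\tau H}$. This follows from (a) and Duhamel's formula on $C_0^\infty$ data. So the late-time occupations of $\psi_f(0)$ and $\psi_f(-\tau)$ have the same limit points. Eqs.(\ref{past})(\ref{empty}) now give
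\begin{equation}\label{pure}
C(T)\,\psi_{(\alpha^+,0,0)}(0)\to0,\qquad (1-C(T))\,\psi_{(0,\alpha^-,0)}(0)\to0 .
\end{equation}
In particular these packets are uncorrelated with $\psi_{(0,0,b)}$, which in the past is an ingoing wave far from the hole. We say that the incoming radiation has occupation matrix $n_{\rm in}(\omega)$ if the occupation of $\psi_{(0,0,b)}(0)$ tends to $\int b^*n_{\rm in}b\,d\omega$ for all $b$.

The packet $\psi^{\rm out}_a$ which leaves with amplitudes $a\in C_0^\infty(I)$ and $c=0$ is $\psi_f(0)$ with $f=(S_+^*a,S_-^*a,S_0^*a)$. Eqs.(\ref{norm})(\ref{pure})(\ref{hol}) yield the second result.

\begin{theorem}
Under (a)--(d), if the incoming radiation has occupation matrix $n_{\rm in}$, then
\begin{equation}\label{spec}
\lim_{T\to\infty}\langle\psi_a^{\rm out},C(T)\psi_a^{\rm out}\rangle=\int a^*n\,a\,d\omega,\qquad
n=(1-W_{oo})^{-1}+S_0\,n_{\rm in}S_0^* .
\end{equation}
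With no assumption on the incoming radiation, all limit points lie between $\int a^*\Gamma_-a\,d\omega$ and $\int a^*(1-\Gamma_+)a\,d\omega$.
\end{theorem}

Neither a reference space-time nor a preferred initial state enters the first term of $n$.

\section{Boltzmann Factors of Nested Horizons}

For one outgoing channel the Boltzmann factor is the ratio of absorption to emission. For $p$ channels we use the eigenvalues of $\Gamma_-^{-1}\Gamma_+$.

The matrices $S_\pm$ are invertible. Indeed, suppose that $\alpha^-=0$, $b=0$ and $a=0$. The mode vanishes for $x>x_h$, so $s_h^>=0$ and $r=0$ there. Eq.(\ref{match}) gives $\alpha_h^+=0$, and the mode continues by zero across $x_h$. Repeating this at each horizon gives $\alpha^+=0$. The proof for $S_-$ is the same.

Put $Z=S_-^{-1}S_+$. The modes with data $(\alpha^+,0,0)$ and $(0,Z\alpha^+,0)$ agree for $x>x_h$. Suppose that $\alpha_l^+=0$ for all $l>j$. If $j<h$, the first mode has $s_h^>=0$, and so has the second. Both are then regular at $x_h$ and still agree inside it. By induction $(Z\alpha^+)_l=0$ for $l>j$, and the modes agree for $x>x_j$. Comparing their values of $s_j^>$ gives $f_+\alpha_j^+=f_-(Z\alpha^+)_j$. Hence $Z$ is block triangular:
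\begin{equation}\label{tri}
Z=\begin{pmatrix}e^{\pi\Lambda_1}&*&*\\0&\ddots&*\\0&0&e^{\pi\Lambda_h}\end{pmatrix},
\qquad \Gamma_-^{-1}\Gamma_+=(S_-^*)^{-1}\,ZZ^*\,S_-^* .
\end{equation}

The off-diagonal blocks have a simple meaning. Let $\alpha^+$ belong to the $j$th horizon alone. The difference of the two modes vanishes outside $x_j$ and has $r=0$ there. It is the partner wave sent inward by that horizon. Its singular amplitudes at the deeper horizons all vanish exactly when $Z_{lj}\alpha^+=0$ for all $l<j$. We call the horizons \emph{decoupled} at frequency $\omega$ if every partner wave crosses the deeper horizons regularly, that is, if $Z$ is block diagonal.

Weyl's theorem \cite{Weyl} says that the product of the $n$ largest singular values of a matrix is at least the product of the $n$ largest moduli of its eigenvalues. The products of all of them are equal. Moreover $\tr ZZ^*$ exceeds $\sum_j\tr e^{2\pi\Lambda_j}$ by the squared norm of the off-diagonal blocks. Applied to Eq.(\ref{tri}), these facts give the third result.

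\begin{theorem}
Let $e^{E_1}\ge\dots\ge e^{E_p}$ be the eigenvalues of $\Gamma_-^{-1}\Gamma_+$. Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of all the $\Lambda_j$. For any mixing and any backscattering,
\begin{equation}\label{major}
\sum_{i=1}^nE_i\ \ge\ 2\pi\sum_{i=1}^n\lambda_i\quad(1\le n<p),\qquad
\frac{\det\Gamma_+}{\det\Gamma_-}=\exp\Big(2\pi\sum_j\tr\Lambda_j\Big).
\end{equation}
All the inequalities are equalities if and only if the horizons are decoupled.
\end{theorem}

For $p=1$ this is Hawking's law $\Gamma_-=(\Gamma_++\Gamma_-)/(1+e^{2\pi(\omega-\mu)/\kappa})$. For $p>1$ the determinant keeps this abelian form, but $E_1\ge2\pi\lambda_1$ and $E_p\le2\pi\lambda_p$. Mixing never narrows the spread of the Boltzmann exponents.

\subsection*{The bound is sharp}

In $1+1$ dimensions take $q=0$, constant matrices $K_0>0$ and $M$, and
\begin{equation}
A=K_0^{1/2}(x-X)K_0^{1/2},\qquad X={\rm diag}(x_1,\dots,x_p),
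\end{equation}
on an interval containing the horizons. Outside it continue $A$ to constant definite matrices, and $M$ to zero. This does not affect the conjugacy class of $W$.

With $\Lambda_0=K_0^{-1/2}(\omega-M)K_0^{-1/2}$, the function $u=K_0^{1/2}\Psi$ obeys a system of Okubo type,
\begin{equation}
(x-X)u'=(-\tfrac12+i\Lambda_0)u .
\end{equation}
From Eq.(\ref{Lambda}), $\Lambda_j=(\Lambda_0)_{jj}$ and $K_j=1/(K_0^{-1})_{jj}$. The loop can be deformed to a large circle. No two exponents at infinity differ by a nonzero integer, so $W$ is conjugate to $-e^{2\pi\Lambda_0}$. For $q=0$, Eq.(\ref{hol}) gives $\Gamma_-^{-1}\Gamma_+=-W$. Thus the $E_i$ are the eigenvalues of $2\pi\Lambda_0$, whatever the distances between the horizons.

Horn's theorem \cite{Horn} gives a Hermitian matrix with any prescribed diagonal and any spectrum majorizing it. At a given frequency take $K_0={\rm diag}(\kappa_j)$ and $M=\omega-K_0^{1/2}\Lambda_0K_0^{1/2}$. Then every spectrum allowed by Eq.(\ref{major}) occurs, with the surface gravities and chemical potentials prescribed. For two flavours with off-diagonal mass $m$,
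\begin{equation}
E_{1,2}=\pi\Big[\frac\omega{\kappa_1}+\frac\omega{\kappa_2}\pm\sqrt{\Big(\frac\omega{\kappa_1}-\frac\omega{\kappa_2}\Big)^2+\frac{4|m|^2}{\kappa_1\kappa_2}}\ \Big].
\end{equation}
Another choice is $M=0$ and $K_0^{-1}=\kappa^{-1}\left(\begin{smallmatrix}1&\epsilon\\\epsilon&1\end{smallmatrix}\right)$ with $0<\epsilon<1$. Both horizons then have surface gravity $\kappa$, but the radiation has the two temperatures $\kappa/[2\pi(1\pm\epsilon)]$.

\subsection*{Absence of equilibrium}

Let $p=q$, and surround the hole by a bath with $n_{\rm in}=\nu(\omega)1$, where $0<\nu<1$. By Eq.(\ref{spec}),
\begin{equation}
n-\nu=(1-\nu)\Gamma_--\nu\Gamma_+ .
\end{equation}
This vanishes only if all $E_i$ are equal. By Theorem 3, that happens exactly when all $\lambda_i$ are equal and the horizons are decoupled.

In every other case choose $\nu=\tr\Gamma_-/\tr(\Gamma_++\Gamma_-)$. Then $\tr n=p\nu$, so the hole exchanges no net charge or energy in this partial wave at this frequency. But $n\ne\nu1$. The entropy $s(z)=-z\ln z-(1-z)\ln(1-z)$ is strictly concave, so
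\begin{equation}
\tr s(n)<p\,s(\nu).
\end{equation}
The left side is the largest entropy compatible with $n$, and the right side is the entropy of the Gaussian bath. The hole returns less entropy than it receives. This is the mechanism of \cite{DS}, and no linear mixing of fermions removes it.

The scope of these results should be kept in mind. The identity of \cite{SZ} is stated for horizons which may move forever, whereas Theorem 2 needs a stationary and spherical limit. The metrics are fixed backgrounds, and nonlinear interactions are not included. Bosons are not covered either, because the proof uses the bound $0\le C\le1$, and for bosons the region between the horizons may be unstable.

\end{document}
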